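\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\Ran{\mathrm{Ran}\,}
\newcommand\Ker{\mathrm{Ker}\,}
\newcommand\spa{\mathrm{span}\,}
\newcommand\RAU{R\mathcal{A}\mathcal{U}}
\newcommand\IAU{I\mathcal{A}\mathcal{U}}
\newcommand\eps{\varepsilon}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\begin{document}
\title{A short proof that every sum system is divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of M.~Izumi's theorem that every sum system is divisible.
The commutators of the shifts with a Volterra operator supply both the real and the imaginary addits,
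and one Riemann sum shows that each family generates the system.
No unbounded operators or Laplace transforms are used, and the axioms are needed only on bounded intervals.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By the work of W.~Arveson \cite{Arv}, product systems of Hilbert spaces classify the $E_0$-semigroups on $\B(H)$
up to cocycle conjugacy.
A product system has type I, II, or III according as its units generate it, exist without generating it, or do not exist.
After the first type III example, due to R.~Powers \cite{Po}, B.~Tsirelson \cite{T0}, \cite{T1} obtained an uncountable
family by exponentiating sum systems.
These are continuous direct sums of real Hilbert spaces whose summands are only nearly orthogonal.

B.~V.~R.~Bhat and R.~Srinivasan \cite{BS} recast this construction in terms of Fock spaces.
They called a sum system divisible when it is generated by its real addits and also by its imaginary addits,
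and they proved that divisibility rules out type II.
The corresponding $E_0$-semigroups are the generalized CCR flows of M.~Izumi and Srinivasan \cite{IS}.

Izumi \cite[Theorem 3.16]{I} then showed that divisibility is automatic, and his is the only proof known to us.
It replaces the sum system by a pair of $C_0$-semigroups and builds cocycles from the orthogonal complement
of the graph of one unbounded operator in the graph of another.
Laplace transforms and resolvents show that these cocycles are total.
For the imaginary addits, the two semigroups are exchanged and the resulting cocycles are transferred back to the sum system.

The aim of this note is to prove Izumi's theorem directly from the axioms.
The idea can be seen for the shift $\{S_t\}$ of $L^2(0,\infty)$.
For $f$ with bounded support, put $Vf(x)=\int_x^\infty f(u)\,du$. Then
$$(VS_t-S_tV)f=\Big(\int_0^\infty f(u)\,du\Big)1_{(0,t)}.$$
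The commutator thus displays the real addit $1_{(0,t)}$ together with the shift-invariant functional $\int f$,
which is what an imaginary addit amounts to.
Moreover, if $f$ is cut into short pieces, a sum of such commutators applied to the pieces is a step function close to $Vf$.
Both observations hold in every sum system (Lemmas \ref{commutator} and \ref{riemann}).
The real addits then generate because $V$ has dense range, and the imaginary addits generate because $V$ is injective.

Our formula (\ref{formula}) for addits is a variant of Izumi's, and has an earlier relative in the work of P.~Masani \cite{M};
see Remark \ref{credit}.
No result of these papers is used in the proof.
Results of \cite{BS} and \cite{IS} are quoted only for the corollary about types.
We do not revisit the type I criterion of \cite[Section 4]{I}.

\section{Preliminaries and notation}\label{pre}
The Hilbert spaces of a sum system are real.
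An operator is called invertible if it is bounded and has a bounded inverse.
An invertible operator $A$ is an \textit{equivalence operator} if $I-A^*A$ is Hilbert--Schmidt.

\subsection{Sum systems}
We follow the conventions of \cite{IS} and \cite{I}.

\begin{definition}\label{sumsystem}
Let $G_{0,\infty}$ be a real Hilbert space carrying a $C_0$-semigroup $\{S_t\}_{t\geq0}$.
Let $G_{a,b}$, for $0\leq a<b\leq\infty$, be closed subspaces of it that increase with the interval $(a,b)$.
These data form a \textit{sum system} if, for $0<s<\infty$ and $0<t\leq\infty$,
\begin{itemize}
\item[(1)] $S_s$ restricts to an equivalence operator from $G_{0,t}$ onto $G_{s,s+t}$;
\item[(2)] addition is an equivalence operator $A_{s,t}$ from $G_{0,s}\oplus G_{s,s+t}$ onto $G_{0,s+t}$.
\end{itemize}
\end{definition}

We fix a sum system, and from now on all time parameters are finite.
Put $G_{a,a}=\{0\}$ and
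$$G_c=\bigcup_{t>0}G_{0,t},$$
with no closure taken.
A linear map on $G_c$ is \textit{locally bounded} if it is bounded on each $G_{0,t}$.
Every integral below is the Riemann integral of a continuous function on a compact interval with values in some $G_{0,t}$,
so locally bounded maps pass under the integral sign.

Let $0\leq a<b\leq t$. Applying (2) twice, we see that the addition map
$$\tilde A:G_{0,a}\oplus G_{a,b}\oplus G_{b,t}\rightarrow G_{0,t}$$
is invertible.
For $f\in G_{0,t}$, we write $P_{a,b}f$ for the middle component of $\tilde A^{-1}f$.

\subsection{The backward shift and the Volterra operator}
By the two axioms, $f_0\oplus g\mapsto f_0+S_sg$ is an invertible operator from $G_{0,s}\oplus G_{0,t}$ onto $G_{0,s+t}$.
For $s\geq0$ we may therefore define a linear map $L_s$ of $G_c$ by
$$L_s(f_0+S_sg)=g,\qquad f_0\in G_{0,s},\ g\in G_c.$$
It maps $G_{0,s+t}$, and hence also $G_{0,t}$, boundedly into $G_{0,t}$. By definition,
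$$L_sS_s=I,\qquad \Ker L_s=G_{0,s}.$$
Since $G_{0,s}+S_sG_{0,t}=G_{0,s+t}$, decomposing twice gives $L_tL_s=L_{s+t}$.
It follows that $L_u=L_tS_{t-u}$ for $0\leq u\leq t$, so $u\mapsto L_uf$ is continuous for every $f\in G_c$.

We define the \textit{Volterra operator} of the sum system by
$$Vf=\int_0^\infty L_uf\,du,\qquad f\in G_c.$$
For $f\in G_{0,t}$, the integrand stays in $G_{0,t}$ and vanishes for $u\geq t$.
By the uniform boundedness principle, $V$ restricts to a bounded operator on $G_{0,t}$.
It commutes with every $L_s$.

\begin{lemma}\label{volterra}
As an operator on $G_{0,t}$, the map $V$ is injective and has dense range.
\end{lemma}

\begin{proof}
For $f\in G_{0,t}$ we have
$$\frac1h(I-L_h)Vf=V\Big(\frac{f-L_hf}{h}\Big)=\frac1h\int_0^hL_uf\,du\longrightarrow f\qquad(h\downarrow0).$$
The first expression gives injectivity, and the second gives density.
\end{proof}

\section{Divisibility}

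\subsection{Addits}
The next two definitions are due to Bhat and Srinivasan \cite{BS}.
In the expression $(S_s^*)^{-1}y_t$, the operator $S_s$ is regarded as a map from $G_{0,t}$ onto $G_{s,s+t}$.

\begin{definition}
Consider weakly measurable families $\{x_t\}_{t>0}$ and $\{y_t\}_{t>0}$ with $x_t,y_t\in G_{0,t}$.
The first is a \textit{real addit} if
$$x_{s+t}=x_s+S_sx_t,\qquad s,t>0,$$
and the second is an \textit{imaginary addit} if
$$y_{s+t}=(A_{s,t}^*)^{-1}\big(y_s\oplus(S_s^*)^{-1}y_t\big),\qquad s,t>0.$$
The vector spaces of real and of imaginary addits are written $\RAU$ and $\IAU$.
\end{definition}

For $0\leq a<b\leq t$, the increments of addits over $(a,b)$ are the following vectors of $G_{0,t}$:
$$x_{a,b}=S_ax_{b-a},\qquad
{}^ty'_{a,b}=(\tilde A^*)^{-1}\big(0\oplus(S_a^*)^{-1}y_{b-a}\oplus0\big).$$

\begin{definition}
The sum system is \textit{divisible} if, for every $t>0$,
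\begin{align}
G_{0,t}&=\overline{\spa\{x_{a,b};\ 0\leq a<b\leq t,\ x\in\RAU\}},\label{real}\\
G_{0,t}&=\overline{\spa\{{}^ty'_{a,b};\ 0\leq a<b\leq t,\ y\in\IAU\}}.\label{imaginary}
\end{align}
\end{definition}

Pairing with $f+S_sg=A_{s,t}(f\oplus S_sg)$ shows that the relation defining an imaginary addit is equivalent to
\begin{equation}\label{dual}
\inpr{f+S_sg}{y_{s+t}}=\inpr{f}{y_s}+\inpr{g}{y_t},\qquad f\in G_{0,s},\ g\in G_{0,t}.
\end{equation}
Call a linear functional $\varphi$ on $G_c$ \textit{invariant} if it is locally bounded and
$\varphi\circ S_s=\varphi$ for all $s\geq0$.

\begin{lemma}\label{functional}
Let $\varphi$ be an invariant functional, and let $y_t\in G_{0,t}$ be the vector representing its restriction to $G_{0,t}$.
Then $\{y_t\}$ is an imaginary addit, and
$$\inpr{f}{{}^ty'_{a,b}}=\varphi(P_{a,b}f),\qquad f\in G_{0,t}.$$
\end{lemma}

\begin{proof}
Relation (\ref{dual}) reads $\varphi(f+S_sg)=\varphi(f)+\varphi(g)$, which holds by invariance.
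For measurability, let $E_t$ be the orthogonal projection onto $G_{0,t}$.
For $t\leq T$ we have $y_t=E_ty_T$, so for every vector $w$,
$$4\inpr{y_t}{w}=\|E_t(y_T+w)\|^2-\|E_t(y_T-w)\|^2$$
is a difference of two monotone functions of $t\in(0,T]$.
Finally, write $P_{a,b}f=S_ag$ with $g\in G_{0,b-a}$. Then
\[
\inpr{f}{{}^ty'_{a,b}}=\inpr{S_ag}{(S_a^*)^{-1}y_{b-a}}=\varphi(g)=\varphi(P_{a,b}f).\qedhere
\]
\end{proof}

\subsection{Commutators}
For $t\geq0$, we define a locally bounded map of $G_c$ by
$$X_t=VS_t-S_tV.$$

\begin{lemma}\label{commutator}
The range of $X_t$ lies in $G_{0,t}$, and the following hold.
\begin{itemize}
\item[$(1)$] For every $f\in G_c$, the family $\{X_tf\}_{t>0}$ is a real addit.
\item[$(2)$] $X_sS_t=X_s$ for all $s,t\geq0$.
In particular, $f\mapsto\inpr{X_sf}{v}$ is an invariant functional for every $v\in G_{0,s}$.
\end{itemize}
\end{lemma}

\begin{proof}
As $L_t$ commutes with $V$ and $L_tS_t=I$, we have $L_tX_t=V-V=0$. This proves the first assertion.

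The vector $L_uS_tf$ equals $S_{t-u}f$ for $u\leq t$ and $L_{u-t}f$ for $u\geq t$.
Hence $VS_tf=\int_0^tS_uf\,du+Vf$, that is,
\begin{equation}\label{formula}
X_tf=\int_0^tS_uf\,du+(I-S_t)Vf.
\end{equation}
Each of the two terms is continuous in $t$ and satisfies $x_{s+t}=x_s+S_sx_t$.
Thus $X_{s+t}=X_s+S_sX_t$, and (1) holds.
On the other hand, the Leibniz rule for commutators gives $X_{s+t}=X_sS_t+S_sX_t$.
Comparing the two identities, we get (2).
\end{proof}

\begin{lemma}\label{riemann}
Let $f\in G_{0,t}$. Then, with $\eps=t/n$,
$$Vf=\lim_{n\to\infty}\sum_{k=0}^{n-1}X_{k\eps}P_{k\eps,(k+1)\eps}f.$$
\end{lemma}

\begin{proof}
By the uniform boundedness principle, the restrictions of $S_u$ and $L_u$ to $G_{0,t}$, for $0\leq u\leq t$,
have norms at most some constant $M$.
Therefore
$$F(h,u)=L_uf-S_hL_{u+h}f$$
is continuous, and hence uniformly continuous, on $[0,t]^2$.
We have $F(0,u)=0$, and $F(h,u)\in G_{0,h}$ because $L_hF(h,u)=0$.
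So the vectors $g_k=F(\eps,k\eps)$, $0\leq k<n$, lie in $G_{0,\eps}$, and $\max_k\|g_k\|\to0$ as $n\to\infty$.

The vectors
$$S_{k\eps}g_k=S_{k\eps}L_{k\eps}f-S_{(k+1)\eps}L_{(k+1)\eps}f\in G_{k\eps,(k+1)\eps}$$
add up to $f-S_tL_tf=f$, so $S_{k\eps}g_k=P_{k\eps,(k+1)\eps}f$.
By Lemma \ref{commutator}\,(2), the sum in the statement equals
$$\sum_{k=0}^{n-1}X_{k\eps}g_k=\sum_{k=0}^{n-1}(VS_{k\eps}-S_{k\eps}V)g_k=Vf-\sum_{k=0}^{n-1}S_{k\eps}Vg_k.$$
Since $Vg_k=\int_0^\eps L_ug_k\,du$, the last sum has norm at most
$n\eps M^2\max_k\|g_k\|=tM^2\max_k\|g_k\|$, which tends to $0$.
\end{proof}

\subsection{Divisibility}

\begin{theorem}[Izumi]\label{divisible}
All sum systems are divisible.
\end{theorem}

\begin{proof}
Fix $t>0$.
In Lemma \ref{riemann}, the term with $k=0$ vanishes, and by Lemma \ref{commutator}\,(1) every other term is an
increment $x_{0,k\eps}$ of a real addit.
The right-hand side of (\ref{real}) therefore contains $VG_{0,t}$, which is dense in $G_{0,t}$ by Lemma \ref{volterra}.
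This proves (\ref{real}).

Now let $f\in G_{0,t}$ be orthogonal to the right-hand side of (\ref{imaginary}).
Applying Lemma \ref{functional} to the functionals of Lemma \ref{commutator}\,(2), we obtain
$X_sP_{a,b}f=0$ for all $s\geq0$ and $0\leq a<b\leq t$.
Then $Vf=0$ by Lemma \ref{riemann}, and $f=0$ by Lemma \ref{volterra}.
This proves (\ref{imaginary}).
\end{proof}

The consequence for types is drawn as in \cite{I}; here the Hilbert spaces are separable, as usual.
The product system of a sum system has the symmetric Fock space over the complexification of $G_{0,t}$ as its fibre at $t$.
Bhat and Srinivasan \cite{BS} proved that it has type I or type III whenever the sum system is divisible.
By \cite[Proposition 3.6]{IS}, the product system of any generalized CCR flow is isomorphic to that of a sum system.
Theorem \ref{divisible} thus gives the following.

\begin{cor}[Izumi]
Neither the product system of a sum system nor a generalized CCR flow can be of type II.
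\end{cor}

\begin{remark}
The proof of Theorem \ref{divisible} uses only the invertibility of the operators in Definition \ref{sumsystem},
and only for finite $t$.
It also suffices that $\{S_t\}$ be a semigroup of linear maps of $G_c$ with continuous orbits.
The definition in \cite{IS} and \cite{I} strengthens that of \cite{BS} by requiring a $C_0$-semigroup on all of
$G_{0,\infty}$ and axiom (2) for $t=\infty$.
Neither global requirement is needed here.
\end{remark}

Although the theorem does not depend on it, we add that the commutators account for all addits.

\begin{prop}\label{index}
The restriction $Q$ of $X_1$ to $G_{0,1}$ is a bounded idempotent.
Evaluation at $t=1$ maps $\RAU$ bijectively onto $\Ran Q$, and $\IAU$ bijectively onto $\Ran Q^*$.
In particular, the index $\dim\RAU=\dim\IAU$ of the sum system is the rank of $Q$.
\end{prop}

\begin{proof}
Let $x\in\RAU$.
The cocycle relation gives $L_ux_1=x_{1-u}$ for $0<u<1$, so $Vx_1=\int_0^1x_u\,du$.
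It also gives $(I-S_t)x_u=(I-S_u)x_t$.
Using $V(I-S_1)x_t=-\int_0^1S_ux_t\,du$, we find
\begin{align*}
(I-S_t)Vx_1&=\int_0^1(I-S_u)x_t\,du\\
&=x_t+V(I-S_1)x_t=x_t+V(I-S_t)x_1.
\end{align*}
This says that $x_t=X_tx_1$. Thus $x_1$ determines $x$, and $Qx_1=x_1$.
Conversely, every $Qf$ is the value at $1$ of the real addit $\{X_tf\}$.
This proves $Q^2=Q$ and the assertion about $\RAU$.

Let $y\in\IAU$.
Taking first $g=0$ and then $f=0$ in (\ref{dual}), we see that the functionals $\inpr{\cdot}{y_t}$ on the spaces $G_{0,t}$
are the restrictions of one invariant functional $\varphi$.
Applying $\varphi$ to (\ref{formula}) gives $\varphi(f)=\varphi(X_1f)=\inpr{X_1f}{y_1}$ for $f\in G_c$.
Thus $y_1$ determines $y$, and $Q^*y_1=y_1$.
Conversely, for $v\in G_{0,1}$, the imaginary addit of the functional $\inpr{X_1\,\cdot}{v}$ takes the value $Q^*v$ at $1$.
\end{proof}

\begin{remark}\label{credit}
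Izumi's real addits \cite[(3.1)]{I} are
$$\int_0^tS_up\,du+(S_t-I)A^*p,$$
where $A$ is the generator of $\{S_t\}$ and $p$ lies in the graph complement mentioned in the introduction.
Formula (\ref{formula}) has the same shape, with $-Vf$ in place of $A^*p$.
His choice of $p$ ensures that the generator of $\{L_t\}$ sends $A^*p$ to $p$;
for $f\in G_c$, the vector $-Vf$ has the corresponding property automatically.
Expressions of this shape already occur in Masani's Wold decomposition for semigroups of isometries \cite{M}.
The map $L_t$ is the restriction to $G_c$ of the operator $T_t^*$ of \cite[Section 3]{IS},
and writing the Volterra operator as the integral of a nilpotent shift is classical (see, for example, \cite{W}).
What we add is the reading of (\ref{formula}) as a commutator, which yields the imaginary addits along with the real ones,
and the approximation in Lemma \ref{riemann}.
\end{remark}

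\end{document}
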